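\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\,\mathrm{dvol}}

\begin{document}
\title[Spectral rigidity on even forms]{A short proof of the spectral rigidity of complex projective spaces on even forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ping Li proved that, for each positive even $p$ and all dimensions $n$ with at most two exceptions, the spectrum on $p$-forms determines $\CP^n$ with its Fubini--Study metric among compact K\"ahler manifolds. We give a short proof which uses only Patodi's heat coefficients and textbook K\"ahler geometry. The heat coefficients yield a vanishing sum of two squares, whose weights depend on a single number. When one weight is zero, we finish by counting anticanonical sections. Fujita's volume theorem is not used.
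\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{section1}

Let $(M,g)$ be a closed connected Riemannian manifold. The Hodge Laplacian $\Delta_p=dd^*+d^*d$ on $p$-forms has discrete spectrum, and we write $\Spec^p(M,g)$ for its eigenvalues, listed with multiplicity. The eigenvalue $0$ occurs $b_p(M)$ times. Let $(\CP^n,J_0,g_0)$ be complex projective space with a Fubini--Study metric. Chen and Vanhecke \cite{CV} asked whether a single one of these spectra identifies it.

\begin{question}\label{question}
Fix $0\le p\le 2n$. Must a compact K\"ahler manifold $(M,J,g)$ with $\Spec^p(M,g)=\Spec^p(\CP^n,g_0)$ be holomorphically isometric to $(\CP^n,J_0,g_0)$?
\end{question}

Tanno answered yes for $p=0$, $n\le6$ and for $p=1$, $8\le n\le51$ (\cite{Ta1}, \cite{Ta2}), and Chen and Vanhecke did so for $p=2$, $n\ne2,8$. The purpose of this paper is to give a simpler proof of the following theorem of Li \cite[Theorem 1.2]{Li}.

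\begin{theorem}[Li]\label{main}
Let $p$ be even, with $2\le p\le 2(n-1)$ and
\begin{equation}\label{relation}
p^2-2np+\frac{n(2n-1)}{3}\neq0.
\end{equation}
Then every compact K\"ahler manifold $(M,J,g)$ with $\Spec^p(M,g)=\Spec^p(\CP^n,g_0)$ is holomorphically isometric to $(\CP^n,J_0,g_0)$.
\end{theorem}

To list the pairs excluded by \eqref{relation}, define integers $n_k,d_k$ by
\[
2n_k+1+d_k\sqrt{12}=(97+28\sqrt{12})^k\qquad(k\ge1),
\]
so that $(n_1,d_1)=(48,28)$ and $(n_2,d_2)=(9408,5432)$. We then recover \cite[Theorem 1.3]{Li}.

\begin{theorem}[Li]\label{second}
Let $p$ be positive and even. Question \ref{question} has a positive answer for every $n>p/2$, except possibly for $n=n_k$ when $p=n_k\pm d_k$. For each $p$ there is at most one such $k$, and for $p=2$ there is none.
\end{theorem}

We know of two earlier proofs of Theorem \ref{main}. Li decomposes the curvature tensor under the unitary group, and finds the signs of two resulting coefficients by minimizing two quartic polynomials. For $n=8$ and $p\in\{2,14\}$ one coefficient vanishes, and he appeals to the equality case of Fujita's volume theorem \cite{Fu}, which was proved through K-stability. More recently, Liu and Xu \cite{LX} answered Question \ref{question} for all $(p,n)$, which is more than we prove. Even for the pairs in Theorem \ref{main}, their argument needs the explicit spectrum of $\CP^n$ and the theorems of Egorov, Bott--Samelson--McCleary and Kobayashi--Ochiai, in addition to the heat coefficients.

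We keep the starting point of \cite{CV} and \cite{Li}, namely $b_2(M)=1$ and the first three heat coefficients, and simplify the rest in \emph{two ways}. \emph{First}, we do not decompose the curvature. We subtract the model tensor and complete one square. All dependence on $p$ then lies in one number $\theta$, which is quadratic in $p(2n-p)$. \emph{Second}, when $\theta=0$, we read the curvature norm that the heat coefficient misses from the third coefficient of the Hilbert polynomial. If this norm were nonzero, $M$ would have more pluri-anticanonical sections than $\CP^n$. A determinant and Bochner's formula rule this out, following an idea of Datar and Seshadri \cite{DS}.

\subsection*{Outline of this paper}
Section \ref{section2} contains the bound on sections, and Section \ref{section3} two integral formulas. The theorems are proved in Section \ref{section4}, apart from two elementary calculations which are done in Section \ref{section5}. Proposition \ref{sections} and Lemma \ref{hilbert} are needed only for $n=8$ and $p\in\{2,14\}$.

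\section{Section estimate for Fano K\"ahler--Einstein manifolds}\label{section2}

We first fix conventions. Let $(M,J,g)$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$, with holomorphic cotangent bundle $\Omega_M$ and canonical bundle $K_M$. Components are taken in a local unitary frame $e_1,\dots,e_n$ of $T^{1,0}M$, with dual frame $e^1,\dots,e^n$. The K\"ahler form is $\omega=\sqrt{-1}\sum e^i\wedge\bar e^i$, and $\mathrm{dvol}=\omega^n/n!$. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for $L^2$-norms. The Fubini--Study metric is normalized by $\Ric(g_0)=g_0$.

\subsection{Background and statement}

Fujita's theorem says that $\Ric(g)=g$ implies $\Vol(M,g)\le\Vol(\CP^n,g_0)$, with equality only for $\CP^n$. It now has differential-geometric proofs, valid under weaker hypotheses. Datar and Seshadri \cite{DS} use holomorphic cotensors, and Xiao and Zhou \cite{XZ} use a Green function. We need only the following count, and not its equality case.

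\begin{proposition}\label{sections}
If $\Ric(g)=g$, then for every integer $\ell\ge1$,
\[
h^0(M,K_M^{-\ell})\le N_\ell:=\binom{n+(n+1)\ell}{n}=h^0(\CP^n,K_{\CP^n}^{-\ell}).
\]
\end{proposition}

We claim no originality for this bound. The use of holomorphic cotensors is the idea of \cite{DS}, and Lemma \ref{bochner} goes back to Bochner and Kobayashi. The estimate for the vanishing order of a determinant is familiar from the determinant method \cite{BP}.

\subsection{Proof of Proposition \ref{sections}}

\begin{lemma}\label{bochner}
If $\Ric(g)=g$ and $E=\Omega_M^{\otimes D}\otimes K_M^{-b}$ has a nonzero holomorphic section, then $D\le nb$.
\end{lemma}

\begin{proof}
For a holomorphic section $W$ of a Hermitian holomorphic bundle $E$ with curvature $\Theta^E$, Bochner's formula \cite[Ch.~III, \S1]{Ko} reads
\[
\|\nabla W\|^2=\int_M\langle\kappa_EW,W\rangle\dv,\qquad \kappa_E:=\sum_k\Theta^E(e_k,\bar e_k).
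\]
On $T^{1,0}M$ the operator $\kappa$ is the Ricci endomorphism, here the identity. So it is $-1$ on $\Omega_M$ and $n$ on $K_M^{-1}$. For our $E$ this gives $\|\nabla W\|^2=(nb-D)\|W\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sections}]
Put $L=K_M^{-\ell}$ and $N=N_\ell+1$, and suppose that $L$ has linearly independent holomorphic sections $f_1,\dots,f_N$. Then
\[
F(x_1,\dots,x_N):=\det\big(f_i(x_j)\big)
\]
is a nonzero holomorphic section of $L\boxtimes\dots\boxtimes L$ over the connected manifold $M^N$. Let $D<\infty$ be the least vanishing order of $F$ at the points $(x,\dots,x)$ of the diagonal. We bound $D$ from both sides.

All derivatives of $F$ of order less than $D$ vanish along the diagonal. Hence those of order $D$ transform there as a tensor. They define a nonzero holomorphic section over $M$ of $(\Omega_M^{\oplus N})^{\otimes D}\otimes L^N$, which is a direct sum of copies of $\Omega_M^{\otimes D}\otimes K_M^{-\ell N}$. By Lemma \ref{bochner},
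\begin{equation}\label{upper}
D\le n\ell N.
\end{equation}

Now expand $F$ at a diagonal point where its order is $D$, using the same coordinates and the same trivialization of $L$ in every factor. Some monomial $z_1^{I_1}\cdots z_N^{I_N}$ with $\sum|I_j|=D$ occurs, where $z_j\in\mathbb C^n$ and $I_j\in\mathbb Z_{\ge0}^n$. Since $F$ is alternating, the multi-indices $I_j$ are distinct.

Exactly $N_\ell$ multi-indices $I$ satisfy $|I|\le(n+1)\ell$, and the average of $|I|$ over them is $n\ell$. Indeed, they correspond to the $(n+1)$-tuples of nonnegative integers with sum $(n+1)\ell$, and by symmetry each entry has average $\ell$. Every other multi-index has larger degree. As we have $N_\ell+1$ distinct multi-indices,
\[
D\ge n\ell N_\ell+(n+1)\ell+1>n\ell N.
\]
This contradicts \eqref{upper}.
\end{proof}

\section{Preliminaries}\label{section3}

\subsection{Norms of the curvature tensors}

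Let $R=(R_{i\bar jk\bar l})$ be the K\"ahler curvature tensor. It is symmetric in $i,k$ and in $j,l$. For any tensor $S$ with these symmetries, put $c(S)_{i\bar j}=\sum_kS_{i\bar jk\bar k}$. Our sign convention is that $r:=c(R)$ is the Ricci tensor. In the frame $\{e_i,\bar e_i\}$, the nonzero components of the Riemann tensor $\mathrm{Rm}$ form four copies of $R$ up to sign, and those of $\Ric(g)$ form two copies of $r$. So, with $s_g$ the scalar curvature,
\begin{equation}\label{norms}
|\mathrm{Rm}|^2=4|R|^2,\qquad|\Ric(g)|^2=2|r|^2,\qquad s_g=2\tr r.
\end{equation}

The curvature of $g_0$ has components $R^0_{i\bar jk\bar l}=(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(n+1)$. The same formula defines a tensor $R^0$ on $M$, and we set
\[
T:=R-R^0,\qquad u:=c(T)=r-\delta,\qquad\sigma:=\tr u.
\]
Since $\langle T,R^0\rangle=2\sigma/(n+1)$, we have
\begin{equation}\label{expand}
|R|^2=|R^0|^2+\frac{4\sigma}{n+1}+|T|^2,\qquad |r|^2=n+2\sigma+|u|^2,\qquad\tr r=n+\sigma.
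\end{equation}

\subsection{Two integral formulas}

For a complex matrix $a$, let $\varphi_a=\sqrt{-1}\sum a_{k\bar l}\,e^k\wedge\bar e^l$. Expanding the wedge products gives
\begin{equation}\label{wedge}
\varphi_a\wedge\frac{\omega^{n-1}}{(n-1)!}=\tr a\dv,\qquad
\varphi_a\wedge\varphi_b\wedge\frac{\omega^{n-2}}{(n-2)!}=\big(\tr a\,\tr b-\tr(ab)\big)\dv.
\end{equation}
The Ricci form $\varphi_r$ is closed and represents $2\pi c_1(M)$. The next two lemmas apply \eqref{wedge} to Chern forms, as in Apte \cite{Ap} and Chen--Ogiue \cite{CO}.

\begin{lemma}\label{square}
Suppose that $b_2(M)=1$ and $\int_M\sigma\dv=0$. Then
\[
\|u\|=\|\sigma\|,\qquad\|T\|^2=\|T-U\|^2+\frac{4}{n+3}\|\sigma\|^2,
\]
where
\[
U_{i\bar jk\bar l}:=\frac1{n+3}\big(u_{i\bar j}\delta_{kl}+u_{k\bar l}\delta_{ij}+u_{i\bar l}\delta_{kj}+u_{k\bar j}\delta_{il}\big).
\]
\end{lemma}

\begin{proof}
The closed form $\varphi_u=\varphi_r-\omega$ is cohomologous to a multiple of $\omega$. By \eqref{wedge} we have $\int_M\varphi_u\wedge\omega^{n-1}=0$, so $\varphi_u$ is exact. Thus $\int_M\varphi_u^2\wedge\omega^{n-2}=0$, which by \eqref{wedge} says that $\|u\|=\|\sigma\|$.

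For every $S$ with the symmetries of $R$ we have $\langle S,U\rangle=\frac4{n+3}\langle c(S),u\rangle$. Since $c(T)=u$ and $c(U)=\big((n+2)u+\sigma\delta\big)/(n+3)$, it follows that
\[
\int_M\langle T,U\rangle\dv=\frac4{n+3}\|\sigma\|^2=\|U\|^2.
\]
So $T-U$ is $L^2$-orthogonal to $U$, and the second identity follows.
\end{proof}

\begin{lemma}\label{hilbert}
Suppose that $\Ric(g)=g$ and $\Vol(M,g)=\Vol(\CP^n,g_0)$. Then, as $\ell\to\infty$,
\[
h^0(M,K_M^{-\ell})-N_\ell=\frac{\|T\|^2}{24(2\pi)^n}\,\ell^{n-2}+O(\ell^{n-3}).
\]
\end{lemma}

\begin{proof}
Here $c_1=[\omega]/2\pi$ is positive. Kodaira vanishing and the Hirzebruch--Riemann--Roch theorem \cite{Hi} give, for $\ell\ge0$,
\begin{equation}\label{HRR}
h^0(M,K_M^{-\ell})=\int_Me^{\ell c_1}\Big(1+\frac{c_1}2+\frac{c_1^2}8-\frac{c_1^2-2c_2}{24}+\cdots\Big),
\end{equation}
where the omitted terms of the Todd class contribute $O(\ell^{n-3})$. The number $\int_Mc_1^n$ is determined by the volume, so it is the same as for $\CP^n$.

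The class $c_1^2-2c_2$ is represented by $(2\pi)^{-2}\sum_{i,j}\Theta_{ij}\wedge\Theta_{ji}$, where $\Theta_{ij}=\sqrt{-1}\sum_{k,l}R_{i\bar jk\bar l}\,e^k\wedge\bar e^l$. By \eqref{wedge}, and by \eqref{expand} with $u=0$,
\[
\frac{(2\pi)^n}{(n-2)!}\int_M(c_1^2-2c_2)\,c_1^{n-2}=\|r\|^2-\|R\|^2=\big(n-|R^0|^2\big)\Vol(M,g)-\|T\|^2.
\]
Insert this in \eqref{HRR} and subtract the same formula for $\CP^n$, where $T=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{section4}

We recall Patodi's formulas \cite[Prop.~2.1]{Pa}. On a closed Riemannian manifold of dimension $m$, as $t\downarrow0$,
\[
\operatorname{Tr}e^{-t\Delta_p}=\binom mp(4\pi t)^{-m/2}\big(a_0+a_1t+a_2t^2+O(t^3)\big).
\]
With $\mu=\binom{m-2}{p-1}/\binom mp$ and $\nu=\binom{m-4}{p-2}/\binom mp$, the coefficients are
\begin{gather*}
a_0=\Vol(M,g),\qquad a_1=\Big(\frac16-\mu\Big)\int_Ms_g\dv,\\
a_2=\int_M\big(\alpha|\mathrm{Rm}|^2+\beta|\Ric(g)|^2+\gamma s_g^2\big)\dv,
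\end{gather*}
where
\[
\alpha=\frac1{180}-\frac\mu{12}+\frac\nu2,\qquad
\beta=-\frac1{180}+\frac\mu2-2\nu,\qquad
\gamma=\frac1{72}-\frac\mu6+\frac\nu2.
\]
For every $p$ these satisfy
\begin{equation}\label{sixty}
\alpha+\frac\beta2+\gamma=\frac1{60}.
\end{equation}
This constant also appears in the last stage of \cite{LX}, once $M$ is known to be biholomorphic to $\CP^n$. We put
\[
\theta:=60\alpha=\frac13-5\mu+30\nu.
\]

From now on $M$ and $(p,n)$ are as in Theorem \ref{main}. Multiplying $g$ and $g_0$ by the \emph{same} constant preserves the hypothesis, so we may assume that $\Ric(g_0)=g_0$. The leading power of $t$ shows that $M$ has real dimension $m=2n$. Hence $M$ and $\CP^n$ have the same $a_0$, $a_1$ and $a_2$.

\begin{lemma}\label{basic}
We have $\Vol(M,g)=\Vol(\CP^n,g_0)$, $\int_M\sigma\dv=0$ and $b_2(M)=1$.
\end{lemma}

\begin{proof}
The volume is $a_0$. The left side of \eqref{relation} equals $m(m-1)(\frac16-\mu)$, so $a_1$ determines the integral of $s_g=2n+2\sigma$. This gives the second claim.

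By the hard Lefschetz theorem, multiplication by $[\omega]^{n-2}$ is injective on $H^2(M;\mathbb R)$. This map factors through $H^p(M;\mathbb R)$, because $p$ is even and $2\le p\le2n-2$. Hence $1\le b_2(M)\le b_p(M)=b_p(\CP^n)=1$.
\end{proof}

\begin{lemma}\label{key}
With $U$ as in Lemma \ref{square},
\begin{equation}\label{identity}
\theta\,\|T-U\|^2+\Big(1-\frac{n-1}{n+3}\,\theta\Big)\|\sigma\|^2=0.
\end{equation}
\end{lemma}

\begin{proof}
Substitute \eqref{norms} and \eqref{expand} in $a_2(M)-a_2(\CP^n)=0$. By Lemma \ref{basic}, the constant terms cancel and the terms linear in $\sigma$ integrate to zero. What remains is
\[
4\alpha\|T\|^2+2\beta\|u\|^2+4\gamma\|\sigma\|^2=0.
\]
By \eqref{sixty} and the first identity of Lemma \ref{square}, this is $\theta\|T\|^2+(1-\theta)\|\sigma\|^2=0$. Now apply the second identity of that lemma.
\end{proof}

The signs of the two weights are given by the following proposition, proved in Section \ref{section5}.

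\begin{proposition}\label{theta}
For integers $2\le p\le2n-2$ we have $0\le\theta<\frac{n+3}{n-1}$. Moreover, $\theta=0$ only if $n=8$ and $p\in\{2,14\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{identity} and Proposition \ref{theta}, $\sigma=0$. Since $\|u\|=\|\sigma\|$, we get $u=0$. Thus $\Ric(g)=g$ and $U=0$, and \eqref{identity} becomes $\theta\|T\|^2=0$.

If $\theta>0$, then $T=0$. If $\theta=0$ and $T$ were not identically zero, Lemma \ref{hilbert} would give $h^0(M,K_M^{-\ell})>N_\ell$ for large $\ell$, contrary to Proposition \ref{sections}.

So $R=R^0$, that is, $g$ has the same constant holomorphic sectional curvature as $g_0$. A complete simply connected K\"ahler manifold of complex dimension $n$ with this curvature is holomorphically isometric to $(\CP^n,J_0,g_0)$ \cite[Ch.~IX, \S7]{KN}. Hence the latter is the universal cover of $M$. The volumes agree, so the covering has one sheet.
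\end{proof}

Theorem \ref{second} is the combination of Theorem \ref{main} with the next statement.

\begin{proposition}\label{pell}
The pairs of positive integers $(n,p)$ with $p$ even for which \eqref{relation} fails are $(n_k,n_k\pm d_k)$, $k\ge1$. Each $p$ occurs in at most one of them.
\end{proposition}

\section{Appendix}\label{section5}

\subsection{Proof of Proposition \ref{theta}}

Put $m=2n\ge4$ and $q=p(m-p)$, so that $2(m-2)\le q\le m^2/4$. Then
\[
\mu=\frac q{m(m-1)},\qquad\nu=\frac{q(q-m+1)}{m(m-1)(m-2)(m-3)},
\]
and therefore
\begin{equation}\label{parabola}
\theta=\frac13+\frac{5q\,(6q-m^2-m)}{m(m-1)(m-2)(m-3)}.
\end{equation}

For the upper bound, use $0<q\le m^2/4$ and $6q-m^2-m\le m(m-2)/2$ to get
\[
\theta\le\frac13+\frac{5m^2}{8(m-1)(m-3)}=\frac{23}{24}+\frac{5(4m-3)}{8(m-1)(m-3)}<1+\frac4{n-1}.
\]
The last step holds because $4m-3\le5(m-1)$ and $m-3\ge n-1$.

For the lower bound, note that \eqref{parabola} is a convex parabola in $q$ with vertex at $q_*=m(m+1)/12$. If $m>20$, its value at $q_*$ gives
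\[
\theta\ge\frac{m^2(3m-58)+83m-48}{24(m-1)(m-2)(m-3)}>0.
\]
If $4\le m\le20$, then $q_*<2(m-2)$, and its value at $q=2(m-2)$ gives
\[
\theta\ge\frac{(m-15)(m-16)}{3m(m-1)}\ge0.
\]
Since $m$ is even, $\theta=0$ forces $m=16$ and $q=28$, that is, $p\in\{2,14\}$.\qed

\subsection{Proof of Proposition \ref{pell}}

As in \cite{Li}, the failure of \eqref{relation} is the Pell equation $X^2-12Y^2=1$ for $X=2n+1$ and $Y=|n-p|$. Its solutions with $X>1$ are given by $X+Y\sqrt{12}=(7+2\sqrt{12})^j$, $j\ge1$. Here $Y$ is even and $X\equiv(-1)^j\pmod 4$. So $p$, $n$ and $j$ have the same parity, and the first claim follows from $(7+2\sqrt{12})^2=97+28\sqrt{12}$.

For fixed $p$ the equation reads $2n^2-(6p+1)n+3p^2=0$. Its two roots have sum $3p+\frac12$, so at most one of them is an integer.\qed

\end{document}
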